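\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\Weyl}{\mathcal{W}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sqw}{\mathsf{f}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Spin $q$-Whittaker functions for arbitrary root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct spin $q$-Whittaker functions for every reduced root system. They depend on two parameters for each simple root, they are triangular, and they are orthogonal for an explicit deformation of the Sklyanin measure, with norms given by a product over the nodes of the Dynkin diagram. They diagonalize commuting difference operators which deform the $q$-Toda Hamiltonians. In type $A$ we recover the inhomogeneous spin $q$-Whittaker polynomials and their orthogonality, while in types $B,C,D$ we obtain further families of Laurent polynomials. The proofs rest on an explicit product of $q$-exponentials which transforms the $q$-Whittaker polynomials into their spin deformation.
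\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}

Borodin and Wheeler \cite{BW} found a deformation of the Macdonald polynomials at $t=0$ among the partition functions of an integrable vertex model. In their most general form \cite{MP,BK,Kor}, these \emph{spin $q$-Whittaker polynomials} carry two parameters $a_r,b_r$ for each gap $\lambda_r-\lambda_{r+1}$ of the indexing partition. They describe the law of the $q$-Hahn TASEP and satisfy Cauchy and Littlewood identities \cite{MP,Kor,GK}. Mucciconi \cite{Muc} proved that they are orthogonal on the torus, settling a conjecture of \cite{MP}.

Macdonald polynomials and their $q$-Whittaker limit exist for every root system \cite{Mac03,Ch}. To our knowledge, the spin deformation has so far been confined to type $A$. Its definition uses Gelfand--Tsetlin patterns, and the proof of its orthogonality uses Cauchy identities and a duality with the spin Hall--Littlewood functions. None of these tools is available for a general root system.

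In this paper we construct the spin deformation for all reduced root systems. We prove its orthogonality, compute its norms, and show that it diagonalizes a deformation of the $q$-Toda system with $2n$ parameters, where $n$ is the rank. The construction also explains the orthogonality in type $A$. The spin polynomials are obtained from the ordinary $q$-Whittaker polynomials by an explicit operator, which is unitary after normalization, and the norms found in \cite{Muc} come from normal ordering one $q$-boson at each node.

The $q$-Toda system of an arbitrary root system goes back to \cite{Et,Sev}. Other deformations have been studied, depending on orientations of the Dynkin diagram \cite{GT} or on boundary parameters \cite{vDE}; see also \cite{Vas} for a transfer matrix approach to deformed Toda systems. Expansions of degenerations of the spin $q$-Whittaker polynomials appear in \cite{GWZ}. We borrow two ideas from the theory of the undeformed Toda chain. One is the factorization of Baxter operators into $q$-exponentials \cite{SS}. The other is that multiplication by the Gaussian acts on $q$-Whittaker functions through a simple operator \cite{CF,FFJMM,DK}. Equations of this second kind with additional parameters occur in affine type $A$ in \cite{AHK}.

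\subsection{Splittings and the deformed Sklyanin measure}

Fix $0<q<1$. Let $\Phi$ be an irreducible reduced root system with simple roots $\alpha_1,\dots,\alpha_n$, fundamental weights $\omega_1,\dots,\omega_n$, weight lattice $P$ and Weyl group $\Weyl$. Short roots have squared length $2$. We set
\[
q_\alpha=q^{(\alpha,\alpha)/2},\qquad q_i=q_{\alpha_i},\qquad m_i(\lambda)=\langle\lambda,\alpha_i^\vee\rangle .
\]
We write $\Sym$ for the algebra of $\Weyl$-invariant Laurent polynomials $\sum_{\nu\in P}c_\nu x^\nu$, viewed as functions on a compact torus $\mathbb T$ with Haar probability measure $\mathrm dx$.

\begin{definition}
A \emph{splitting} is the choice, for each node $i$ of the Dynkin diagram, of a subset $J_i$ of its neighbors. It determines the weights
\[
\theta_i=\omega_i+\sum_{j\in J_i}m_j(\alpha_i)\,\omega_j,\qquad \theta_i'=\alpha_i-\theta_i=-s_i\theta_i .
\]
\end{definition}

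The weight $\theta_i'$ corresponds to the complementary set of neighbors. Given a splitting and parameters $a=(a_1,\dots,a_n)$, $b=(b_1,\dots,b_n)$, define
\begin{equation}\label{eq:weight}
\Delta(x|a,b)=\frac1{|\Weyl|}\prod_{\alpha\in\Phi}(x^\alpha;q_\alpha)_\infty
\prod_{i=1}^n\prod_{\nu\in\Weyl\theta_i}\frac1{(a_ix^{-\nu};q_i)_\infty\,(b_ix^{\nu};q_i)_\infty}
\end{equation}
and
\[
\lla f\,|\,g\rra=\int_{\mathbb T}f(x)\,g(x^{-1})\,\Delta(x|a,b)\,\mathrm dx .
\]

\begin{definition}
Let $P_+$ be the set of dominant weights. A family $(F_\lambda)_{\lambda\in P_+}$ of elements of $\Sym[[a,b]]$ is \emph{triangular} if each $x^{-\lambda}F_\lambda$ is a power series, with constant term $1$, in the $3n$ independent monomials
\begin{equation}\label{eq:cone}
x^{-\alpha_i},\qquad a_ix^{-\theta_i},\qquad b_ix^{-\theta_i'}\qquad(i=1,\dots,n).
\end{equation}
\end{definition}

A star will always denote the exchange of $a$ and $b$, as in $F^*_\lambda(x|a,b)=F_\lambda(x|b,a)$.

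\subsection{Main results}

\begin{theorem}\label{thm:orth}
For every $\Phi$ and every splitting there is a unique triangular family $(F_\lambda)$ such that
\begin{equation}\label{eq:orth}
\lla F_\lambda\,|\,F^*_\mu\rra=\mathbf 1_{\lambda=\mu}\,\mathsf c_\lambda,
\qquad
\mathsf c_\lambda=\prod_{i=1}^n\frac1{(q_i^{m_i(\lambda)+1};q_i)_\infty\,(a_ib_iq_i^{m_i(\lambda)};q_i)_\infty}.
\end{equation}
For $|a_i|,|b_i|<1$ the series $F_\lambda$ converge in the space of invariant functions in $L^2(\mathbb T,\Delta(x|0,0)\mathrm dx)$, where they form a Riesz basis and satisfy \eqref{eq:orth}.
\end{theorem}

We call $F_\lambda$ the \emph{spin $q$-Whittaker functions} of type $\Phi$. An explicit formula for them is \eqref{eq:F}. As in Macdonald's theorem, the conditions are overdetermined, because \eqref{eq:cone} defines only a partial order. For simply laced $\Phi$, splittings are in fact the only decompositions $\alpha_i=\theta_i+\theta_i'$ with $\theta_i'=-s_i\theta_i$ for which such a family exists; see Proposition \ref{prop:converse}.

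\begin{theorem}\label{thm:pieri}
For every $f\in\Sym$ there is a difference operator $H_f$ on $P$, with finitely many shifts, such that
\[
f(x)F_\lambda(x)=\sum_{\mu\in P_+}H_f(\lambda,\mu)F_\mu(x),\qquad\lambda\in P_+ .
\]
Its coefficients $H_f(\lambda,\lambda+\nu)$ are polynomials in the $a_i$, $b_i$ and $q_i^{m_i(\lambda)}$. The operators $H_f$ commute, and at $a=b=0$ they are the $q$-Toda Hamiltonians, that is, the Pieri operators of the $q$-Whittaker polynomials.
\end{theorem}

In type $A_n$ we use $\ell=n+1$ variables and label functions by partitions with at most $\ell$ parts. Let $\sqw_\lambda$ be the inhomogeneous spin $q$-Whittaker polynomials of \cite{BK}, in the normalization of \cite{Muc} recalled in \eqref{eq:GT}.

\begin{theorem}\label{thm:A}
For $\Phi=A_n$ and $\theta_r=e_r$, we have
\begin{equation}\label{eq:A}
F_\lambda=\prod_{1\le r<s\le n}(a_sb_r;q)_\infty\prod_{r=1}^n(a_rb_r;q)_{\lambda_r-\lambda_{r+1}}\cdot\sqw_\lambda(x|a,b).
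\end{equation}
\end{theorem}

The proof does not use the orthogonality theorem of \cite{Muc}, which therefore follows as a special case. In Corollary \ref{cor:gauss} we also evaluate an integral of Macdonald--Mehta type. In Section \ref{sec:special} we identify cases in which the $F_\lambda$ are Laurent polynomials. In general we claim only that they are convergent series.

\subsection{Layout of the paper}
Section \ref{sec:qW} rewrites known properties of the $q$-Whittaker polynomials as an identity between difference operators. Section \ref{sec:U} defines the operator which produces the $F_\lambda$ and proves two identities for it. The main theorems are derived from these in Section \ref{sec:proofs}. Section \ref{sec:special} treats special cases, and Section \ref{sec:end} comments on the origin of the definitions.

\subsection{Notation}
We use $(u;q)_m=\prod_{k=0}^{m-1}(1-uq^k)$, including $m=\infty$. We write $Q_+=\sum_i\mathbb Z_{\ge0}\alpha_i$, and $\mu\le\lambda$ if $\lambda-\mu\in Q_+$. The linear form $\hgt$ takes the value $1$ on each simple root. We set $\bar f(x)=f(x^{-1})$. The scalar product at $a=b=0$ is denoted by $\langle\,\cdot\,|\,\cdot\,\rangle$.

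\section{$q$-Whittaker polynomials}\label{sec:qW}

\subsection{Known properties}
Let $W_\lambda\in\Sym$ be the Macdonald polynomial of type $\Phi$ with parameters $q_\alpha$ and $t=0$. It is the sum of $x^\lambda$ and of multiples of $x^\mu$ with $\mu<\lambda$. Put
\[
\gamma(x)=\sum_{\nu\in P}q^{(\nu,\nu)/2}x^\nu,\qquad G(\lambda,\mu)=q^{(\lambda-\mu,\lambda-\mu)/2},\qquad
N(\lambda)=\prod_{i=1}^n\frac1{(q_i^{m_i(\lambda)+1};q_i)_\infty}.
\]

\begin{proposition}[\cite{Mac03,Ch,CF}]\label{prop:known}
The following hold for all $\lambda,\mu\in P_+$.
\begin{enumerate}
\item $\langle W_\lambda|W_\mu\rangle=\mathbf 1_{\lambda=\mu}N(\lambda)$.
\item $\langle\gamma W_\lambda|W_\mu\rangle=\varkappa\,G(\lambda,\mu)$, where $\varkappa=\langle\gamma|1\rangle\ne0$.
\item For each regular antidominant $\nu\in P$ there are power series $c_\eta$ in the $x^{-\alpha_i}$, indexed by finitely many $\eta\ge\nu$ and independent of $\lambda$, such that
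\[
\sum_\eta c_\eta(x)W_\lambda(q^\eta x)=q^{(\lambda,\nu)}W_\lambda(x),\qquad\text{where }(q^\eta x)^\beta=q^{(\eta,\beta)}x^\beta .
\]
\end{enumerate}
\end{proposition}

Statements (1) and (2) are the $t=0$ cases of the norm formula and of Cherednik's Gaussian integral \cite{Ch,CF}. Statement (3) is the $t=0$ case of the eigenrelation for Cherednik's operator $\sum_wY^{w\nu}$ \cite[Chapters 4--5]{Mac03}. Indeed, after multiplication by $t^{-\hgt\nu}$ this operator is a sum of products of diagram automorphisms and of rescaled Hecke generators $t^{1/2}T_j^{\pm1}$. Its coefficients are therefore polynomials in $t$ and in the functions $1/(1-q^kx^\alpha)$. Its shifts lie in $\nu+Q_+$, and its eigenvalue is $\sum_wq^{(\lambda,w\nu)}t^{\hgt(w\nu-\nu)}$.

\subsection{Difference operators on the weight lattice}
Let $\cD$ be the algebra of operators on functions on $P$ generated by
\[
(z_i\phi)(\lambda)=q_i^{m_i(\lambda)}\phi(\lambda),\qquad(T_\nu\phi)(\lambda)=\phi(\lambda+\nu)\qquad(\nu\in P).
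\]
For $d=\sum d_i\alpha_i\in Q_+$ put $z^d=\prod z_i^{d_i}$, so that $T_\nu z^d=q^{(\nu,d)}z^dT_\nu$. For a Laurent polynomial $f$, the operator $f(T)$ is obtained by replacing $x^\nu$ by $T_\nu$.

We view $X\in\cD$ as a matrix $X(\lambda,\mu)$. We call it \emph{admissible} if $X(\lambda,\mu)=0$ whenever $\lambda\in P_+$ and $\mu\notin P_+$. Admissible operators form an algebra acting on functions on $P_+$.

Transposition is the anti-automorphism $z_i^\top=z_i$, $T_\nu^\top=T_{-\nu}$. The formulas
\[
\sigma(T_\nu)=T_\nu,\qquad\sigma(z^d)=q^{(d,d)/2}z^dT_d
\]
define an automorphism of $\cD$. A check on generators gives
\begin{equation}\label{eq:sigma}
XG=G\,\sigma(X),\qquad\sigma(X)^\top=\sigma^{-1}(X^\top).
\end{equation}

Let $\mathbb K$ be the integral domain of formal sums $\sum c_\nu T_\nu$ supported in a finite union of sets $\nu-Q_+$. Let $\widehat\cD$ be the algebra of formal power series in $a,b,z$ with coefficients in $\mathbb K$. It contains $N=\prod_i(q_iz_i;q_i)_\infty^{-1}$, and $\sigma$ extends to it. We only transpose series whose coefficients are finite sums.

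A series $\sum_\nu p_\nu(z)T_\nu$ with polynomial coefficients and support bounded above can be applied to the function $\mathbf x(\lambda)=x^\lambda$. The result is a formal series in $x$.

\begin{lemma}\label{lem:poly}
There is a series $\Omega_0=\sum_{\beta\in Q_+}w_\beta(z)T_{-\beta}$, with $w_0=1$ and all $w_\beta$ polynomials, such that $W_\lambda=(\Omega_0\mathbf x)(\lambda)$ for all $\lambda\in P_+$.
\end{lemma}

\begin{proof}
Write $W_\lambda=\sum_\beta w_\beta x^{\lambda-\beta}$ and $c_\eta=\sum_\beta c_{\eta,\beta}x^{-\beta}$. Proposition \ref{prop:known}(3) reads
\[
w_\beta=\sum_\eta\sum_{0\le\beta'\le\beta}c_{\eta,\beta-\beta'}\,q^{(\lambda,\eta-\nu)}\,q^{-(\beta',\eta)}\,w_{\beta'}.
\]
The case $\beta=0$, valid for all dominant $\lambda$, gives $c_{\eta,0}=\mathbf 1_{\eta=\nu}$. For $\beta\neq0$ the relation then expresses $(1-q^{-(\beta,\nu)})w_\beta$ through the $w_{\beta'}$ with $\beta'<\beta$. Here $(\beta,\nu)\ne0$, and $q^{(\lambda,\eta-\nu)}$ is the value of the monomial $z^{\eta-\nu}$. The claim follows by induction.
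\end{proof}

\begin{lemma}\label{lem:toda}
For $f\in\Sym$, the operator $H^0_f=\Omega_0f(T)\Omega_0^{-1}$ belongs to $\cD$, is admissible, and satisfies $fW=H_f^0W$ on $P_+$. Moreover
\begin{equation}\label{eq:toda}
N^{-1}H^0_fN=(H^0_{\bar f})^\top=\sigma(H^0_f).
\end{equation}
\end{lemma}

\begin{proof}
The series $H_f^0$ has polynomial coefficients $h_\nu(z)$, its support is bounded above, and $f\cdot\Omega_0\mathbf x=H_f^0\Omega_0\mathbf x$. Expansions in the unitriangular series $(\Omega_0\mathbf x)(\mu)$, $\mu\in P$, are unique. So for $\lambda\in P_+$ the entry $H^0_f(\lambda,\mu)$ is the coefficient of $W_\mu$ in $fW_\lambda$ if $\mu\in P_+$, and it vanishes otherwise.

By orthogonality, $H^0_f(\lambda,\mu)N(\mu)=N(\lambda)H^0_{\bar f}(\mu,\lambda)$ on $P_+\times P_+$. The values of $z$ on a translate of $P_+$ are Zariski dense. Hence the support of $H_f^0$ is also bounded below, and so it is finite. Since $N(\lambda+\nu)/N(\lambda)$ is rational in $z$, we also get the first equality in \eqref{eq:toda}.

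Next, $\langle\gamma fW_\lambda|W_\mu\rangle=\langle\gamma W_\lambda|\bar fW_\mu\rangle$ gives $H_f^0G=G(H^0_{\bar f})^\top$ on $P_+\times P_+$. By \eqref{eq:sigma}, $GY$ vanishes there, where $Y=\sigma(H_f^0)-(H^0_{\bar f})^\top$. Now
\[
(G\,T_\nu z^d)(\lambda,\mu)=G(\lambda,\mu)\,q^{(\nu,\nu)/2}\,q^{(\lambda-\mu,\nu)+(\mu,d)},
\]
and the last factors, for different $(\nu,d)$, are distinct characters of $P_+\times P_+$. Therefore $Y=0$.
\end{proof}

The next identity is a form of the fermionic recursion of \cite{FFJMM}.

\begin{proposition}\label{prop:fermionic}
We have $\sigma(\Omega_0)=N^{-1}\Omega_0$.
\end{proposition}

\begin{proof}
By \eqref{eq:toda}, the element $X=\Omega_0^{-1}N\sigma(\Omega_0)$ commutes with $f(T)$ for all $f\in\Sym$. Write $X=\sum_dz^dX_d$ with $X_d\in\mathbb K$. Then $\big(f(q^dT)-f(T)\big)X_d=0$. For $d\neq0$ some $f$ makes the first factor nonzero, so $X_d=0$. Finally $X_0=1$, as one sees by setting $z=0$.
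\end{proof}

\section{The deformation operator}\label{sec:U}

\subsection{Tails}\label{subs:tails}
Since $\Weyl\theta_i'=-\Weyl\theta_i$, the exchange $(\theta_i,a_i)\leftrightarrow(\theta_i',b_i)$ at one node changes neither \eqref{eq:weight} nor \eqref{eq:cone}. We use this freedom to put the splitting in a normal form.

\begin{lemma}\label{lem:tails}
After such exchanges and a renumbering of the nodes, each node $i$ is the end of a path $i_1<\dots<i_r=i$ with the following properties. All its edges are simple. The nodes $i_1,\dots,i_{r-1}$ have no neighbors outside the path. Finally, $J_i=\{i_{r-1}\}$ if $r>1$, and $J_i=\varnothing$ if $r=1$.
\end{lemma}

\begin{proof}
Call \emph{center} the branch node in types $D,E$, the multiple edge in types $B,C,F,G$, and one end node in type $A$. Number the nodes increasingly towards the center. Among the neighbors of a node which is not a branch node, at most one is farther from the center and at most one is not. We exchange so that the latter is not in $J_i$. At a branch node we exchange so that $|J_i|\le1$. If $J_i\ne\varnothing$, take the path from $i$ through $J_i$ to the end of the diagram. Otherwise take $r=1$.
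\end{proof}

We assume from now on that the splitting has this form. We call $L_i=\{i_1,\dots,i_{r-1}\}$ the \emph{tail} of $i$, and we set
\[
\epsilon_1=\omega_{i_1},\qquad\epsilon_k=\omega_{i_k}-\omega_{i_{k-1}}=\epsilon_{k-1}-\alpha_{i_{k-1}}\qquad(2\le k\le r).
\]
Thus $\epsilon_r=\theta_i$. A node $j>i$ is neither on the path of $i$ nor adjacent to $L_i$. Hence
\begin{equation}\label{eq:commute}
z_j,\ T_{\theta_j},\ T_{\theta_j'}\ \text{ commute with }\ T_{\epsilon_1},\dots,T_{\epsilon_r}\ \text{ and with }z_k\ (k\in L_i),\qquad\text{if }j>i .
\end{equation}

\subsection{Definition of the functions}
Fix a node $i$. Put $p=q_i$, $y_0=0$ and $y_k=z_{i_k}$, and let $E(u)=1/(u;p)_\infty$. The $q$-binomial theorem gives
\begin{equation}\label{eq:binomial}
E(u+u')=E(u)E(u')\qquad\text{if }u'u=p\,uu'.
\end{equation}
Write $X^\dagger=NX^\top N^{-1}$; this is an anti-involution. The operators
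\[
X_k=(1-y_{k-1})T_{\epsilon_k},\qquad X_k^\dagger=(1-y_k)T_{-\epsilon_k}\qquad(1\le k\le r)
\]
are admissible. They move one $q$-boson along the path. Define
\[
Q_i(u)=E(uX_r)\cdots E(uX_1),\qquad\cU_i=\big(Q_i(a_i)^\dagger\big)^{-1}Q_i(b_i),\qquad\cU=\cU_1\cdots\cU_n .
\]
These are admissible elements of $\cD[[a,b]]$. We will show that the family in Theorem \ref{thm:orth} is
\begin{equation}\label{eq:F}
F_\lambda(x|a,b)=\prod_{i=1}^n\prod_{\nu\in\Weyl\theta_i}(b_ix^\nu;q_i)_\infty\sum_{\mu\in P_+}\cU(\lambda,\mu)W_\mu(x).
\end{equation}

\subsection{Identities at one node}
With $i$ still fixed, set
\[
v_i=-p\,b_iz_iT_{\theta_i},\qquad v_i'=-p\,a_iz_iT_{\theta_i'},\qquad D_i=E(a_ib_iz_i),\qquad R=\sigma(Q_i(b_i)),\qquad S=Q_i(a_i)^\top .
\]

\begin{lemma}\label{lem:node}
The series $R$ and $S$ involve only the $T_{\pm\epsilon_k}$ and the $z_k$ with $k\in L_i$. They satisfy
\begin{gather}
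N^{-1}Q_i(b_i)N=E(v_i)R,\qquad\sigma\big(Q_i(a_i)^\dagger\big)=S\,E(v_i'),\label{eq:n1}\\
RS=SR,\qquad E(v_i)\,S=S\,D_i\,E(v_i).\label{eq:n2}
\end{gather}
\end{lemma}

\begin{proof}
Put $Y_k=b_iT_{\epsilon_k}$ and $V_k=-p\,y_kY_k$, so that $V_0=0$ and $V_r=v_i$. We have
\[
N^{-1}b_iX_kN=V_k+Y_k,\qquad\sigma(b_iX_k)=Y_k+V_{k-1},
\]
together with $Y_kV_k=pV_kY_k$ and $V_{k-1}Y_k=pY_kV_{k-1}$. By \eqref{eq:binomial},
\[
R=E(Y_r)E(V_{r-1})E(Y_{r-1})\cdots E(V_1)E(Y_1),\qquad N^{-1}Q_i(b_i)N=E(V_r)R .
\]
This proves the claim on the variables in $R$, which is clear for $S$, and the first identity in \eqref{eq:n1}. Replace $b_i$ by $a_i$ in this identity and transpose it. By \eqref{eq:sigma} we get
\[
Q_i(a_i)^\dagger=\sigma^{-1}(S)\,E(-a_iz_iT_{-\theta_i}).
\]
Applying $\sigma$ gives the second identity in \eqref{eq:n1}.

Let $N_L=\prod_{k\in L_i}(q_kz_k;q_k)_\infty^{-1}$. The same computation gives $N_L^{-1}Q_i(u)N_L=\sigma(Q_i(u))$. This identity and its transpose show that $R$ and $S$ both belong to the subalgebra
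\[
\mathcal Z=\{X\in\widehat\cD:\ \sigma(N_LXN_L^{-1})=X\}.
\]
An element $\sum_dz^dX_d$ of $\mathcal Z$ with $X_0=0$ is zero. Indeed, a nonzero term with $d$ minimal would satisfy $(q^{(d,d)/2}T_d-1)X_d=0$, which is impossible in $\mathbb K$. Since $RS-SR$ vanishes at $z=0$, we conclude that $RS=SR$.

Finally, $S=E(a_iX_1^\top)\cdots E(a_iX_r^\top)$, and $v_i$ commutes with $X_k^\top$ for $k<r$. Put $u=a_iX_r^\top$ and $c=a_ib_iz_i$. Then
\[
v_iu=-p\,c\,(1-y_{r-1}),\qquad uv_i=-c\,(1-p\,y_{r-1}),
\]
so that $v_iu-uv_i=(1-p)c$. As $cu=p\,uc$, we get $v_iu^m=u^mv_i+(1-p^m)u^{m-1}c$, and hence $v_iS=S(c+v_i)$. Since $v_ic=p\,cv_i$, the last identity follows from \eqref{eq:binomial}.
\end{proof}

\subsection{Identities for $\cU$}
Let $\sC=D_1\cdots D_nN$, whose value at $\lambda$ is $\mathsf c_\lambda$, and let
\[
\Pi=(v_1';q_1)_\infty\cdots(v_n';q_n)_\infty\,(v_n;q_n)_\infty\cdots(v_1;q_1)_\infty .
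\]

\begin{proposition}\label{prop:U}
We have
\begin{equation}\label{eq:U}
\cU N(\cU^*)^\top=\sC,\qquad\sigma(\cU)N^{-1}\cU^{-1}=\Pi\,\sC^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
We have $(\cU_i^*)^\dagger=Q_i(a_i)^\dagger Q_i(b_i)^{-1}$ and $N^{-1}Q_i(a_i)^\dagger N=S$. By Lemma \ref{lem:node},
\[
N^{-1}\cU_i(\cU_i^*)^\dagger N=S^{-1}E(v_i)R\,S\,R^{-1}E(v_i)^{-1}=D_i .
\]
By \eqref{eq:commute}, $D_j$ commutes with $\cU_i$ for $j>i$. Therefore $\cU(\cU^*)^\dagger=D_1\cdots D_n$, which is the first identity.

Put $K_i=S^{-1}R$. Lemma \ref{lem:node} also gives
\[
\sigma(\cU_i)=(v_i';q_i)_\infty K_i,\qquad N^{-1}\cU_iN=D_i\,(v_i;q_i)_\infty^{-1}K_i .
\]
Hence $\sigma(\cU)(N^{-1}\cU N)^{-1}$ equals
\[
(v_1';q_1)_\infty K_1\cdots(v_n';q_n)_\infty K_n\cdot K_n^{-1}(v_n;q_n)_\infty D_n^{-1}\cdots K_1^{-1}(v_1;q_1)_\infty D_1^{-1}.
\]
For $j>i$, \eqref{eq:commute} shows that $K_i$ commutes with $v_j,v_j',D_j$, and that $D_j$ commutes with $v_i$. So the factors $K_i$ cancel, starting from the middle. What remains is $\Pi\,(D_1\cdots D_n)^{-1}$.
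\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

In this section $F_\lambda$ is defined by \eqref{eq:F}.

\subsection{Triangularity}

\begin{lemma}\label{lem:Omega}
Let $\Omega=\cU\Omega_0$. Then $\Omega=\Omega'\cdot\Omega|_{z=0}$, where $\Omega'$ is a power series with constant term $1$ in
\begin{equation}\label{eq:coneT}
T_{-\alpha_i},\qquad a_iT_{-\theta_i},\qquad b_iT_{-\theta_i'},
\end{equation}
whose coefficients are polynomials in $z$.
\end{lemma}

\begin{proof}
Put $\cE=\Pi\,\sC^{-1}$. Propositions \ref{prop:fermionic} and \ref{prop:U} give $\sigma(\Omega)=\cE\,\Omega$. Iterating,
\[
\Omega=\sigma^{-1}(\cE)\cdots\sigma^{-m}(\cE)\,\sigma^{-m}(\Omega).
\]
The element $\cE$ is a series with constant term $1$ in $z_i$, $a_ib_iz_i$, $a_iz_iT_{\theta_i'}$ and $b_iz_iT_{\theta_i}$. Up to constants, $\sigma^{-m}$ sends these to $z_iT_{-(m-1)\alpha_i}$ multiplied respectively by
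\[
T_{-\alpha_i},\qquad(a_iT_{-\theta_i})(b_iT_{-\theta_i'}),\qquad a_iT_{-\theta_i},\qquad b_iT_{-\theta_i'} .
\]
So the product $\Omega'=\sigma^{-1}(\cE)\sigma^{-2}(\cE)\cdots$ converges to a series of the stated form. The coefficient of $a^kb^lz^d$ in $\Omega$ has support bounded above, and $\sigma^{-m}$ translates this support by $-md$. Thus $\sigma^{-m}(\Omega)$ tends to $\Omega|_{z=0}$, and we may let $m\to\infty$.
\end{proof}

\begin{proposition}\label{prop:tri}
The family $(F_\lambda)$ is triangular.
\end{proposition}

\begin{proof}
Since $\cU$ is admissible, the sum in \eqref{eq:F} equals $(\Omega\mathbf x)(\lambda)$. The operator $\Omega|_{z=0}$ acts on $\mathbf x$ as multiplication by a series in $x$, namely
\[
\Xi(x)\prod_{i=1}^n\prod_{k}\frac{(a_ix^{-\epsilon_k};q_i)_\infty}{(b_ix^{\epsilon_k};q_i)_\infty},\qquad\Xi(x)=\sum_\beta w_\beta(0)x^{-\beta},
\]
where the $\epsilon_k$ depend on $i$. By Lemma \ref{lem:Omega},
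\[
F_\lambda=\Xi(x)\prod_{i=1}^n\Big[\prod_k(a_ix^{-\epsilon_k};q_i)_\infty\prod_{\nu\in\Weyl\theta_i\setminus\{\epsilon_1,\dots,\epsilon_r\}}(b_ix^\nu;q_i)_\infty\Big]\,(\Omega'\mathbf x)(\lambda).
\]
We have $\epsilon_k\ge\theta_i$. It remains to check that every other $\nu\in\Weyl\theta_i$ satisfies $\nu\le-\theta_i'$.

Each element of the orbit is reached from the dominant weight $\epsilon_1$ by a sequence of simple reflections, each of which lowers the weight. The only simple reflection lowering $\epsilon_k$ is $s_{i_k}$. So a sequence which leaves $\{\epsilon_1,\dots,\epsilon_r\}$ passes through $s_i\epsilon_r=-\theta_i'$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:orth}}\label{subs:unique}
The prefactors in \eqref{eq:F}, for $F_\lambda$ and for $F_\mu^*$, cancel the denominator of \eqref{eq:weight}. By Proposition \ref{prop:known}(1) and \eqref{eq:U},
\[
\lla F_\lambda|F_\mu^*\rra=\big(\cU N(\cU^*)^\top\big)(\lambda,\mu)=\mathbf 1_{\lambda=\mu}\mathsf c_\lambda .
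\]
Together with Proposition \ref{prop:tri}, this proves existence.

For uniqueness, introduce the grading
\[
\deg x^\nu=\deg T_\nu=\hgt\nu,\qquad\deg z_i=0,\qquad\deg a_i=-\deg b_i=\hgt\theta_i-\tfrac12 .
\]
The monomials \eqref{eq:cone} have degrees $-1,-\frac12,-\frac12$, and $\sC$ has degree $0$. A monomial $a^kb^l$ in the $(\lambda,\mu)$ entry of a matrix is given the degree of $a^kb^lT_{\mu-\lambda}$. Call a matrix $M$ \emph{lower} if all terms of $M-1$ have negative degree, and \emph{upper} if they all have positive degree. If $M$ is lower, then $(M^*)^\top$ is upper.

The matrix expanding a triangular family in orbit sums is lower. Its rows are finite at each order in $a,b$, and its inverse has the same two properties. So any other triangular family has the form $\widehat F=MF$ with $M$ and $M^{-1}$ lower. If $\widehat F$ satisfies \eqref{eq:orth}, then $M\sC(M^*)^\top=\sC$. Hence $M^{-1}=\sC(M^*)^\top\sC^{-1}$ is both lower and upper, and $M=1$.

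On $\ell^2(P_+)$ the operators $X_k$ and $X_k^\dagger$ are weighted shifts of norm at most $1$. Thus $\cU$ and $\cU^{-1}$ are bounded and holomorphic in $|a_i|,|b_i|<1$. The $W_\lambda$ form an orthogonal basis of the invariant part of $L^2$, with norms bounded above and below. The prefactor in \eqref{eq:F} is bounded above and below on $\mathbb T$. The analytic statements follow. \qed

\subsection{Proof of Theorem \ref{thm:pieri}}
Put $H_f=\cU H_f^0\,\cU^{-1}\in\cD[[a,b]]$. By Lemma \ref{lem:toda} these operators are admissible, commute, satisfy $fF=H_fF$, and reduce to $H_f^0$ at $a=b=0$. We must show that $H_f$ has finitely many terms.

Let $h$ bound $|\hgt\nu|$ for the exponents $\nu$ of $f$. By Lemma \ref{lem:Omega}, $H_f=\Omega'f(T)\Omega'^{-1}$. So each term of $H_f$ is a polynomial in $z$ times $T_\nu u$, where $\nu$ is an exponent of $f$ and $u$ is a product of some number $s$ of the monomials \eqref{eq:coneT}. Its degree is at most $h-s/2$.

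In particular all terms of $H_{\bar f}$ have degree at most $h$. On the other hand, \eqref{eq:toda} and \eqref{eq:U} give
\[
H_f=\sC\,(H^*_{\bar f})^\top\sC^{-1}.
\]
So all terms of $H_f$ have degree at least $-h$. Hence $s\le4h$. \qed

\subsection{Proof of Theorem \ref{thm:A}}
By \cite[Section 1.2]{Muc}, $\sqw_\lambda$ is the following sum over Gelfand--Tsetlin patterns $\lambda^1\preceq\dots\preceq\lambda^\ell=\lambda$:
\begin{equation}\label{eq:GT}
\sum\ \prod_{k=1}^\ell x_k^{|\lambda^k|-|\lambda^{k-1}|}\prod_{r=1}^{k-1}
\frac{(a_{r+\ell-k}/x_k;q)_{\lambda^k_r-\lambda^{k-1}_r}\,(b_rx_k;q)_{\lambda^{k-1}_r-\lambda^k_{r+1}}\,(q;q)_{\lambda^k_r-\lambda^k_{r+1}}}
{(q;q)_{\lambda^k_r-\lambda^{k-1}_r}\,(q;q)_{\lambda^{k-1}_r-\lambda^k_{r+1}}\,(a_{r+\ell-k}b_r;q)_{\lambda^k_r-\lambda^k_{r+1}}}.
\end{equation}
Let $\widehat F_\lambda$ be the right hand side of \eqref{eq:A}.

We read \eqref{eq:F} in $\ell$ variables, with $\epsilon_k=e_k$ and with $W_\mu$ the $q$-Whittaker polynomials of $GL_\ell$. Then $F_\lambda$ is homogeneous if $x_j$ and $a_r$ have weight $1$ and $b_r$ has weight $-1$. So it is determined by its restriction to $x_1\cdots x_\ell=1$, and it is triangular for the monomials $x_{r+1}/x_r$, $a_r/x_r$ and $b_rx_{r+1}$. The operator $\cU$ does not change $\lambda_\ell$. Both $F$ and $\widehat F$ are multiplied by $x_1\cdots x_\ell$ when $1$ is added to all parts, so it is enough to treat $\lambda_\ell=0$.

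We first check that $\widehat F$ is triangular. The monomial in \eqref{eq:GT} equals
\[
x^\lambda\prod_{r<k}(x_k/x_r)^{\lambda_r^k-\lambda_r^{k-1}}.
\]
Each factor $x_k/x_r$ combines with one factor of the first Pochhammer symbol into $x_k/x_r-q^ja_s/x_r$, where $s=r+\ell-k\ge r$. Now $a_s/x_r$ for $s\ge r$, $b_rx_k$ for $k>r$, and $a_sb_r$ for $s>r$ are all products of the monomials above. The remaining denominators $(a_rb_r;q)_{\lambda_r-\lambda_{r+1}}$ cancel in \eqref{eq:A}, and the constant term is $1$.

Write $\mathsf H(x;y)=\prod_{j,k}(x_jy_k;q)_\infty^{-1}$ and $y=(y_1,\dots,y_n,0)$. We claim that
\begin{equation}\label{eq:cauchy}
\sum_{\lambda_\ell=0}\frac{F_\lambda(x)F_\lambda^*(y)}{\mathsf c_\lambda}
=\frac{(q;q)_\infty^n\,\mathsf H(x;y)}{\mathsf H(x;b)\,\mathsf H(a;y)}
=\sum_{\lambda_\ell=0}\frac{\widehat F_\lambda(x)\widehat F_\lambda^*(y)}{\mathsf c_\lambda}.
\end{equation}
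By \eqref{eq:U} we have $\cU^\top\sC^{-1}\cU^*=N^{-1}$. This reduces the first equality to the Cauchy identity $\sum_{\lambda_\ell=0}W_\lambda(x)W_\lambda(y)/N(\lambda)=(q;q)_\infty^n\mathsf H(x;y)$ of \cite[Chapter VI]{Mac95}. The second equality is a rewriting of Korotkikh's Cauchy identity \cite[Theorem B]{Kor}, which in the notation of \cite[Section 2]{Muc} reads
\[
\sum_{\lambda_\ell=0}\prod_{r=1}^n\frac{(a_rb_r;q)_{\lambda_r-\lambda_{r+1}}}{(q;q)_{\lambda_r-\lambda_{r+1}}}\,
\sqw_\lambda(x|a,b)\,\sqw_\lambda(y|b,a)=\frac{\mathsf H(x;y)\,\mathsf H(a;b)}{\mathsf H(x;b)\,\mathsf H(a;y)} .
\]

As in Section \ref{subs:unique}, write $\widehat F=MF$ with $M$ and $M^{-1}$ lower. The series $F_\mu^*(y)$ vanish if $\mu_\ell>0$, and those with $\mu_\ell=0$ are linearly independent. Comparing their coefficients in \eqref{eq:cauchy}, we find
\[
F_\mu=\sum_{\lambda_\ell=0}\big(\sC(M^*)^\top\sC^{-1}\big)(\mu,\lambda)\,\widehat F_\lambda\qquad(\mu_\ell=0).
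\]
The sum is finite at each order in $a,b$, by homogeneity. Apart from its diagonal term $1$, the row $\mu$ of $M^{-1}$ thus has only terms of positive degree. As $M^{-1}$ is lower, there are no such terms, and $F_\mu=\widehat F_\mu$. \qed

\subsection{Two complements}
The second identity in \eqref{eq:U} evaluates an integral of Macdonald--Mehta type.

\begin{corollary}\label{cor:gauss}
For a splitting in the form of Lemma \ref{lem:tails} and $\lambda,\mu\in P_+$,
\[
\lla\gamma F_\lambda\,|\,F_\mu^*\rra=\varkappa\int_{\mathbb T}
\frac{\gamma(x)\,x^{\lambda-\mu}\,\mathrm dx}{\prod_{i=1}^n(a_iq_i^{m_i(\lambda)}x^{-\theta_i};q_i)_\infty\,(b_iq_i^{m_i(\mu)}x^{\theta_i};q_i)_\infty}.
\]
\end{corollary}

\begin{proof}
By Proposition \ref{prop:known}(2), the left hand side is $\varkappa$ times the $(\lambda,\mu)$ entry of
\[
\cU G(\cU^*)^\top=G\,\sigma(\cU)(\cU^*)^\top=G\,\Pi .
\]
We have $\Pi=\sigma(B)(B^*)^\top$, where
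\[
B=(-a_1z_1T_{-\theta_1};q_1)_\infty\cdots(-a_nz_nT_{-\theta_n};q_n)_\infty
=\sum_{k\in\mathbb Z_{\ge0}^n}\prod_{i=1}^n\frac{(a_iz_i)^{k_i}}{(q_i;q_i)_{k_i}}\,T_{-\sum_ik_i\theta_i}
\]
by Euler's expansion and \eqref{eq:commute}. So $G\,\Pi=B\,G\,(B^*)^\top$. It remains to insert $G(\lambda,\mu)=\int\gamma(x)x^{\lambda-\mu}\mathrm dx$ and sum the series.
\end{proof}

Next we show that the definition of a splitting is forced.

\begin{proposition}\label{prop:converse}
Let $\Phi$ be simply laced. Let $\theta_i\in P$ be any weights with $m_i(\theta_i)=1$, and put $\theta_i'=\alpha_i-\theta_i$. If some triangular family satisfies $\lla F_\lambda|F_\mu^*\rra=0$ for all $\lambda\ne\mu$, then the $\theta_i$ come from a splitting.
\end{proposition}

\begin{proof}
At $a=b=0$ the family is $W$. Let $MW$ and $M'W$ be the coefficients of $a_i$ in $F$ and $F^*$. Let $f=\sum_{\nu\in\Weyl\theta_i}x^{-\nu}$. To first order in $a_i$, for $\lambda\neq\mu$,
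\[
M(\lambda,\mu)N(\mu)+N(\lambda)M'(\mu,\lambda)+(1-q)^{-1}H_f^0(\lambda,\mu)N(\mu)=0 .
\]
Take $\nu\in\Weyl\theta_i$ and $\mu=\lambda-\nu$, with all $m_j(\lambda)$ large. The last term is nonzero, because $H_f^0=f(T)$ at $z=0$. So one of the first two terms is nonzero, and triangularity gives $\nu\ge\theta_i$ or $\nu\le\theta_i-\alpha_i$.

For $j\ne i$, the choices $\nu=s_j\theta_i$ and $\nu=-s_j\theta_i'$ yield $m_j(\theta_i)\le0$ and $m_j(\theta_i')\le0$. The sum of these two integers is $-1$ if $j$ is a neighbor of $i$, and $0$ otherwise. This is the claim.
\end{proof}

\section{Special cases}\label{sec:special}

\subsection{Rank one}
For $\Phi=A_1$, write $T=T_{\omega_1}$, $z=z_1$ and $A=(1-z)T^{-1}$. Then $\cU=(aA;q)_\infty(bT;q)_\infty^{-1}$ and $H^0_{x+1/x}=T+A$. Conjugating by $\cU$ gives
\[
H_{x+1/x}=T+(a+b)z+(1-z)(1-abz/q)\,T^{-1}.
\]
This is the recurrence of the Al-Salam--Chihara polynomials, and \eqref{eq:orth} is their classical orthogonality.

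\subsection{Laurent polynomials in types $B,C,D$}
Use the standard coordinates $e_1,\dots,e_n$ and put $x_j=x^{e_j}$. Let $k=n-1$ in types $B_n,C_n$ and $k=n-2$ in type $D_n$. Take $\theta_r=e_r$ for $r\le k$, and set $a_r=b_r=0$ for $r>k$. The weight becomes
\[
\Delta(x|a,b)=\Delta(x|0,0)\prod_{r=1}^k\prod_{j=1}^n\prod_{\pm}\frac1{(a_rx_j^{\pm1};q_r)_\infty(b_rx_j^{\pm1};q_r)_\infty},
\]
which has the shape of the integrands studied by Gustafson \cite{Gus}.

\begin{corollary}
For this weight each $F_\lambda$ is a Laurent polynomial. The $F_\lambda$ satisfy \eqref{eq:orth} for all $|a_r|,|b_r|<1$.
\end{corollary}

\begin{proof}
The monomials \eqref{eq:cone} which remain are $x^{-\alpha_i}$, $a_r/x_r$ and $b_rx_{r+1}$. None contains a positive power of $x_1$. So the exponent of $x_1$ in $F_\lambda$ is bounded above, uniformly in the order in $a,b$. Since $\Weyl e_1=\{\pm e_j\}$, invariance bounds all exponents.
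\end{proof}

\subsection{One-sided deformations}
For any $\Phi$ and any splitting in the form of Lemma \ref{lem:tails}, set $b=0$. Each $X_k^\dagger$ lowers some $m_j(\lambda)$ by one, so a large enough power of it has a vanishing row $\lambda$. Hence the sum \eqref{eq:F} is finite. We obtain a basis of $\Sym$ depending polynomially on $n$ parameters, also in the exceptional types.

\section{A concluding remark}\label{sec:end}

The definition of a splitting was suggested by spherical varieties. In Sakellaridis's formula for unramified spherical functions \cite{Sak}, a spherical root $\alpha$ with two colors $\theta+\theta'=\alpha$ contributes a factor of the form
\[
\frac{(1-ax^{-\theta})(1-bx^{-\theta'})}{1-x^{-\alpha}}.
\]
Spaces in which every simple root is of this kind include quotients by solvable spherical subgroups, whose colors are described in \cite{Av}. The functions $F_\lambda$ should be $q$-deformations of the spherical functions of such spaces, much as Macdonald polynomials deform those of a $p$-adic group. We have not used this interpretation and we do not prove it here.

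Two features of the type $A$ theory remain to be extended. We have no branching rule for general $\Phi$, and no associated particle system. Our method also relies on the absence of the parameter $t$, since at $t=0$ the norms of the Macdonald polynomials factor over the nodes of the Dynkin diagram.

\end{document}
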